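\documentclass[amssymb,10pt,reprint,aps,prd,nofootinbib]{revtex4-2}

\usepackage{amsmath,amsfonts,amssymb,times}
\usepackage{hyperref}

\begin{document}

\title{Two nested shadows of a rotating black hole: \\ Vacuum birefringence at arbitrary spin in Einstein-nonlinear-electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In nonlinear electrodynamics, the two polarizations of light generically follow different effective metrics, so that one black hole can cast two shadows. This has so far been established model by model, mostly without rotation. We consider general Lagrangians of the two electromagnetic invariants, and black holes with electric charge, magnetic charge, and spin. We first prove, without any expansion, that a nonextremal rotating black hole with a causal and birefringent exterior has at least four light rings, and that their angular velocities are strictly ordered by polarization. We then obtain the gap between the two shadow edges of a dyonic Kerr-Newman black hole, at leading order in the nonlinear coupling, for every subextremal spin and every inclination. Although the photon motion is not separable, the gap reduces to a single positive integral and does not depend on the backreaction on the metric. One shadow therefore lies strictly inside the other. We also find the optimal upper bound on the gap. For Euler-Heisenberg electrodynamics with coupling $\mu$, it is $81\mu Q^{2}/(64M^{3})$, where $M$ is the mass and $Q$ the charge. The numerical coefficient is $27/16$ times the best one for static black holes.
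\end{abstract}


\maketitle

\section{Introduction}

In nonlinear electrodynamics (NED), a strong background field acts on light as a refracting medium. The best known example is the Euler-Heisenberg (EH) theory~\cite{HE1936}. For a Lagrangian that depends on the two electromagnetic invariants, light rays are null geodesics of two \textit{effective metrics}, one for each polarization~\cite{P1970,B1970,MN2000,OR2002}. The conditions under which neither polarization is superluminal were found by Schellstede, Perlick, and L\"ammerzahl~\cite{SPL2016}, and their consequences for static black holes (BHs) were studied by Russo and Townsend~\cite{RT2026}.

Recently, de Paula \textit{et al.}~\cite{dP2026} showed that the static, magnetically charged EH BH has two unstable light rings (LRs) and casts two shadows. They compared the shadows numerically and at first order in the coupling. They left two problems open: the extension to rotating BHs, and the extension of the topological LR theorem of Cunha and Herdeiro~\cite{CH2020} to birefringent theories. Related static analyses cover horizonless objects~\cite{MS2024}, dyonic solutions and other Lagrangians~\cite{CG2026,AAS2026,POV2026}, and interferometric signatures~\cite{DH2026}.

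Less is known in the presence of rotation. Yuan \textit{et al.}~\cite{Y2024} studied EH corrections to the shadow of a magnetic Kerr-Newman (KN) BH by numerical ray tracing. Guzm\'an, Fathi, and Villanueva~\cite{GFV2026} found two critical curves for the Garc\'ia-D\'iaz BH and scanned their separation numerically. That solution belongs to a special NED and is not asymptotically flat, and its effective metrics are separable at the order they consider. For a generic NED, three difficulties appear: the rotating solution is not known in closed form, the Carter constant is not conserved, and the shadow edge is no longer fixed by the LRs alone.

In this work, we obtain two general results that need neither an explicit solution nor separability. The first is nonperturbative. A rotating BH with a causal and birefringent exterior has an LR for each polarization and each sense of rotation, and these four LRs have strictly ordered angular velocities. The existence part is the argument of Ref.~\cite{CH2020} applied to each effective metric, as anticipated in Ref.~\cite{dP2026}. The ordering, which ensures that the four LRs are different, follows from characterizing them as mountain passes~\cite{AR1973}.

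The second result concerns the whole shadow edge. At leading order in the coupling, and exactly in the spin and inclination, we derive a formula for the gap between the two edges. It shows that the shadows are strictly nested and gives the optimal bound on their separation. We adapt Melnikov's method~\cite{M1963}, which has been used for BH geodesics in the study of chaos~\cite{PS2019,X2020}. For a different perturbative approach to shadows, based on an expansion in the spin, see Ref.~\cite{KG2025}. To our knowledge, the ordering theorem, the gap formula, and the bound are new.

The paper is organized as follows. Section~\ref{sec:bg} puts the effective metrics in a convenient form. The LRs are treated in Sec.~\ref{sec:lr} and the two shadows in Sec.~\ref{sec:sh}. We specialize to the EH model in Sec.~\ref{sec:eh} and conclude in Sec.~\ref{sec:fr}. The estimates that justify the perturbative calculation are given in the Appendix. We use geometrized units and signature $(-,+,+,+)$.

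\section{Background}\label{sec:bg}

We consider the action $(16\pi)^{-1}\int\sqrt{-g}\,[R-\mathcal{L}(F,G)]\,d^{4}x$, where $F=F_{\mu\nu}F^{\mu\nu}$ and $G=F_{\mu\nu}\star F^{\mu\nu}$. It is convenient to define
\begin{equation}
S=-\frac{F}{4}=\frac{E^{2}-B^{2}}{2},\qquad P=-\frac{G}{4}=\vec{E}\cdot\vec{B},
\end{equation}
together with $s=\sqrt{S^{2}+P^{2}}$ and $L(S,P)=-\mathcal{L}/4$. We take $L$ smooth, with $L=S+\mathcal{O}(s^{2})$ for weak fields. The electromagnetic field equations are
\begin{equation}\label{field}
\nabla_{\mu}\left(L_{S}F^{\mu\nu}+L_{P}\star F^{\mu\nu}\right)=0,\qquad \nabla_{\mu}\star F^{\mu\nu}=0.
\end{equation}
We also use the Maxwell stress tensor
\begin{equation}
\tau^{\mu\nu}=F^{\mu\lambda}F^{\nu}{}_{\lambda}+Sg^{\mu\nu},
\end{equation}
which obeys $\tau^{\mu}{}_{\lambda}\tau^{\lambda}{}_{\nu}=s^{2}\delta^{\mu}{}_{\nu}$, and the symmetric matrices
\begin{equation}
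\mathsf{A}=\frac{1}{L_{S}}\begin{pmatrix}L_{SS}&L_{SP}\\ L_{SP}&L_{PP}\end{pmatrix},\qquad
\mathsf{Z}=\begin{pmatrix}S&P\\ P&-S\end{pmatrix}.
\end{equation}

Consider a high-frequency wave $\delta F_{\mu\nu}=k_{\mu}e_{\nu}-k_{\nu}e_{\mu}$, and let $u_{1}^{\nu}=k_{\mu}F^{\mu\nu}$ and $u_{2}^{\nu}=k_{\mu}\star F^{\mu\nu}$. Then $\delta S=-u_{1}\cdot e$ and $\delta P=-u_{2}\cdot e$, so Eq.~\eqref{field} gives
\begin{equation}
k^{2}e^{\nu}-(k\cdot e)k^{\nu}=\sum_{a,b}u_{a}^{\nu}\,\mathsf{A}_{ab}\,(u_{b}\cdot e).
\end{equation}
The standard quadratic identities for $F_{\mu\nu}$ imply $u_{a}\cdot k=0$ and $u_{a}\cdot u_{b}=\tau(k,k)\delta_{ab}-k^{2}\mathsf{Z}_{ab}$. Contracting with $u_{1}$ and $u_{2}$, we find the dispersion relation $\det[k^{2}(1+\mathsf{Z}\mathsf{A})-\tau(k,k)\mathsf{A}]=0$. The matrix
\begin{equation}\label{Lambda}
\Lambda=\mathsf{A}(1+\mathsf{Z}\mathsf{A})^{-1}=(1+\mathsf{A}\mathsf{Z})^{-1}\mathsf{A}
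\end{equation}
is symmetric. In terms of its eigenvalues $\lambda_{+}\geq\lambda_{-}$, the dispersion relation factorizes into the null conditions of the effective metrics
\begin{equation}\label{gbar}
\bar{g}^{\mu\nu}_{\pm}=g^{\mu\nu}-\lambda_{\pm}\tau^{\mu\nu}.
\end{equation}
This is the known factorization~\cite{MN2000,OR2002,SPL2016}, in a form suited to our purposes. We call the two polarizations $\mathcal{P}_{\pm}$. The spacetime metric is included by setting $\lambda_{0}=0$, so that the label $j$ below takes the values $+,-,0$.

In this notation, the causality conditions of Ref.~\cite{SPL2016} read
\begin{equation}\label{causal}
L_{S}>0,\qquad \mathsf{A}\geq0,\qquad \mathrm{tr}\left[\mathsf{A}(s-\mathsf{Z})\right]<1.
\end{equation}
Since $s-\mathsf{Z}\geq0$, the last condition gives $\mathsf{A}^{1/2}(s-\mathsf{Z})\mathsf{A}^{1/2}<1$. Equivalently, $\mathsf{X}\equiv1+\mathsf{A}^{1/2}\mathsf{Z}\mathsf{A}^{1/2}>s\mathsf{A}$. Because $\Lambda=\mathsf{A}^{1/2}\mathsf{X}^{-1}\mathsf{A}^{1/2}$, it follows that
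\begin{equation}\label{range}
0\leq\lambda_{-}\leq\lambda_{+},\qquad \lambda_{+}s<1.
\end{equation}
The tensor $g^{\mu\nu}-\lambda\tau^{\mu\nu}$ is nondegenerate for $0\leq\lambda\leq\lambda_{+}$. Hence both effective metrics are Lorentzian.

\section{Light rings of rotating black holes}\label{sec:lr}

In this section, we make no expansion in the spin, the charges, or the nonlinear couplings.

\subsection{Effective potentials}

We consider a stationary, axisymmetric, circular BH,
\begin{align}
\nonumber ds^{2}={}&-N^{2}dt^{2}+\mathcal{R}^{2}\sin^{2}\theta\,(d\varphi-\omega\,dt)^{2}\\
&+g_{\ell\ell}\,d\ell^{2}+g_{\theta\theta}\,d\theta^{2},
\end{align}
with exterior $\ell>0$. The electromagnetic field shares these symmetries and has $F_{t\varphi}=F_{\ell\theta}=0$. In the frame of the zero angular momentum observers, $\vec{E}$ and $\vec{B}$ then lie in the $(\ell,\theta)$ plane. We define
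\begin{equation}
U=\tfrac{1}{2}(E^{2}+B^{2}),\qquad J=(\vec{E}\times\vec{B})_{\hat{\varphi}},
\end{equation}
which satisfy $U^{2}-J^{2}=s^{2}$. Our assumptions are the following.

(i) \textit{Regular nonextremal horizon.} The functions $N/\ell$, $\mathcal{R}$, $\omega$, $U$, $J$, $S$, and $P$ are smooth for $\ell\geq0$ and $0\leq\theta\leq\pi$, and the first two are positive. Moreover, $\omega=\Omega_{H}+\mathcal{O}(\ell^{2})$, and $J=0$ on the horizon and on the axis. These are the usual conditions for smoothness at the bifurcation surface and the axis, where symmetry forces $\vec{E}$ and $\vec{B}$ to be parallel.

(ii) \textit{Asymptotic flatness.} For large $\ell$, $N=1+\mathcal{O}(\ell^{-1})$, $\mathcal{R}=\ell+\mathcal{O}(1)$, $\omega=\mathcal{O}(\ell^{-3})$, and $\vec{E},\vec{B}=\mathcal{O}(\ell^{-2})$, uniformly in $\theta$. These expansions can be differentiated in $\ell$.

(iii) \textit{Causal and birefringent exterior.} Equation~\eqref{causal} and $\lambda_{+}>\lambda_{-}$ hold on the closure of the set of values taken by $(S,P)$, and $s>0$ in the exterior. In particular, the $\lambda_{\pm}$ are smooth.

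Let $\sigma=\pm1$ be the sign of $p_{\varphi}$, and introduce the frame components $\varepsilon=-(p_{t}+\omega p_{\varphi})/N$ and $k=|p_{\varphi}|/(\mathcal{R}\sin\theta)$. The tensor $\tau^{\mu\nu}$ does not mix $(t,\varphi)$ with $(\ell,\theta)$, and its $(t,\varphi)$ block contributes $U(\varepsilon^{2}+k^{2})-2\sigma J\varepsilon k$ to $\tau(p,p)$. With $A,B\in\{\ell,\theta\}$, the null condition becomes
\begin{equation}\label{disp}
\bar{g}_{j}^{AB}p_{A}p_{B}=(1+\lambda_{j}U)(\varepsilon-w_{j}^{\sigma}k)(\varepsilon+w_{j}^{-\sigma}k),
\end{equation}
where
\begin{equation}\label{w}
w_{j}^{\sigma}=\frac{\sigma\lambda_{j}J+\sqrt{1-\lambda_{j}^{2}s^{2}}}{1+\lambda_{j}U}.
\end{equation}
The $(t,\varphi)$ block of $\bar{g}_{j}$ is Lorentzian because $w_{j}^{\sigma}+w_{j}^{-\sigma}>0$. Thus $\bar{g}_{j}^{AB}$ is positive definite, and future-directed rays obey $\varepsilon\geq w_{j}^{\sigma}k$. This is equivalent to $-p_{t}/|p_{\varphi}|\geq H_{j}^{\sigma}$, with the effective potential
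\begin{equation}\label{H}
H_{j}^{\sigma}=\sigma\omega+\frac{h_{j}^{\sigma}}{\sin\theta},\qquad h_{j}^{\sigma}=\frac{Nw_{j}^{\sigma}}{\mathcal{R}}.
\end{equation}
By Hamilton's equations, the LRs are the critical points of $H_{j}^{\sigma}$, and their angular velocity is $d\varphi/dt=\sigma H_{j}^{\sigma}$. Nondegenerate saddle points are linearly unstable.

The potentials are ordered pointwise. Indeed, Eq.~\eqref{w} is the larger root of
\begin{equation}
\Phi(w,\lambda)=(1+\lambda U)w^{2}-2\sigma\lambda Jw-1+\lambda U.
\end{equation}
At this root, $\partial_{w}\Phi=2\sqrt{1-\lambda^{2}s^{2}}>0$. Also, $\partial_{\lambda}\Phi\geq(U-|J|)(1+w^{2})>0$, since $s>0$. Hence $w$ decreases strictly with $\lambda$, and
\begin{equation}\label{order}
H_{+}^{\sigma}<H_{-}^{\sigma}\leq H_{0}^{\sigma}.
\end{equation}

We also need the behavior at the boundary. From now on, we drop the labels $j$ and $\sigma$ when they are not needed. By (i) and (ii), $h>0$ on the axis for $\ell>0$, and, uniformly in $\theta$,
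\begin{align}
\label{near}h&=\ell\times(\text{smooth and positive}) &&(\ell\to0),\\
\label{far}h&\sim\ell^{-1},\qquad \partial_{\ell}h\sim-\ell^{-2} &&(\ell\to\infty).
\end{align}

\subsection{Topological charge for each polarization}

Equations~\eqref{near} and~\eqref{far} give radii $\ell_{1}<\ell_{2}$ such that $\partial_{\ell}H>0$ for $\ell\leq\ell_{1}$ and $\partial_{\ell}H<0$ for $\ell\geq\ell_{2}$, for all $\theta$. Between these radii, $\partial_{\theta}H=-h\cos\theta/\sin^{2}\theta+\mathcal{O}(1/\sin\theta)$. This is negative near $\theta=0$ and positive near $\theta=\pi$.

All LRs therefore lie inside a rectangle in the $(\ell,\theta)$ plane. On its boundary, $(\partial_{\ell}H,\partial_{\theta}H)$ is linearly homotopic, without zeros, to $(\ell_{m}-\ell,\,\theta-\pi/2)$, where $\ell_{1}<\ell_{m}<\ell_{2}$. The winding number, which is the topological charge of Ref.~\cite{CH2020}, equals $-1$ for each $j$ and $\sigma$.

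\subsection{Ordering of the light rings}

The topological charge does not say how the LRs of the two polarizations are related, or whether they differ. To compare them, we use the following form of the mountain pass theorem (Ref.~\cite{AR1973}, and Theorem 2.8 of Ref.~\cite{W1996}). Let $H\in C^{1}(\mathbb{R}^{2})$, and let
\begin{equation}\label{minimax}
\Omega=\inf_{\gamma}\max_{\gamma}H,
\end{equation}
where $\gamma$ runs over the paths joining two fixed points. Suppose that $\Omega$ exceeds the values of $H$ at both endpoints. Then, for any paths $\gamma_{n}$ with $\max_{\gamma_{n}}H\to\Omega$, there are points $Y_{n}$ such that
\begin{equation}\label{PS}
H(Y_{n})\to\Omega,\quad \nabla H(Y_{n})\to0,\quad \mathrm{dist}(Y_{n},\gamma_{n})\to0.
\end{equation}

We identify the meridional plane with $\mathbb{R}^{2}$ through $Y=(\ln\ell,\ln\tan\frac{\theta}{2})$, and set $\Omega_{*}=\max(\sigma\Omega_{H},0)$. If $\ell_{1}$ is small enough, Eq.~\eqref{near} gives $\inf_{\theta}H_{+}(\ell_{1},\theta)>\sigma\Omega_{H}$. If $\ell_{2}$ is large enough, Eq.~\eqref{far} gives $\inf_{\theta}H_{+}(\ell_{2},\theta)>0$. Let $\mathcal{B}>\Omega_{*}$ be the larger of these two infima.

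Along the equator, $H_{0}$ tends to $\sigma\Omega_{H}$ at the horizon and to zero at infinity. We can thus choose two equatorial endpoints, one with $\ell<\ell_{1}$ and one with $\ell>\ell_{2}$, at which $H_{0}<\mathcal{B}$. Every path between them crosses both $\ell=\ell_{1}$ and $\ell=\ell_{2}$. By Eq.~\eqref{order}, the same endpoints serve for all three potentials, and the values~\eqref{minimax} satisfy
\begin{equation}
\Omega_{*}<\mathcal{B}\leq\Omega_{+}\leq\Omega_{-}\leq\Omega_{0}.
\end{equation}

Next, we show that a sequence obeying the first two conditions in Eq.~\eqref{PS}, at any level $\Omega>\Omega_{*}$, is bounded. We have
\begin{equation}
\frac{\partial H}{\partial Y^{1}}=\sigma\ell\,\partial_{\ell}\omega+\frac{\ell\,\partial_{\ell}h}{h}\,(H-\sigma\omega).
\end{equation}
If $\ell_{n}\to0$, this tends to $\Omega-\sigma\Omega_{H}\neq0$. If $\ell_{n}\to\infty$, it tends to $-\Omega\neq0$. If $\ell_{n}$ stays in a compact interval and $\sin\theta_{n}\to0$, then $H\to\infty$. All three cases are excluded, so a subsequence converges to a critical point. Each $\Omega_{j}$ is therefore the value of $H_{j}$ at an LR.

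Suppose now that $\Omega_{+}=\Omega_{-}$, and take paths with $\max_{\gamma_{n}}H_{-}\to\Omega_{-}$. By Eq.~\eqref{order}, they also satisfy $\max_{\gamma_{n}}H_{+}\to\Omega_{+}$. Applying Eq.~\eqref{PS} to $H_{+}$, we obtain a point $Y_{*}$ with $H_{+}(Y_{*})=\Omega_{+}$ that is a limit of points on the $\gamma_{n}$. Then $H_{-}(Y_{*})\leq\Omega_{-}=H_{+}(Y_{*})$, which contradicts Eq.~\eqref{order}. Hence $\Omega_{+}<\Omega_{-}$.

Finally, suppose that all critical points are nondegenerate. The compactness just proved allows us to apply Morse theory~\cite{P1963}. As the level crosses $\Omega_{j}$, the sublevel set of $H_{j}$ gains one cell for each critical point, with dimension equal to its index. The two endpoints become connected at this level, and only a one-dimensional cell can join two components. Thus one of the critical points at this level is a saddle. We have proved the following.

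\medskip
\noindent\textbf{Theorem 1.} \textit{Under assumptions (i)--(iii), the LRs of each polarization and each sense of rotation have total topological charge $-1$. For each $j$ and $\sigma$, there is an LR with angular velocity $\sigma\Omega_{j}^{\sigma}$, where}
\begin{equation}\label{thm1}
\max(\sigma\Omega_{H},0)<\Omega_{+}^{\sigma}<\Omega_{-}^{\sigma}\leq\Omega_{0}^{\sigma}.
\end{equation}
\textit{In particular, photons have at least four LRs with different angular velocities. If the LRs are nondegenerate, these four can be chosen unstable.}
\medskip

No equatorial symmetry was used. This matters for dyonic BHs, for which $P$, and hence $\lambda_{\pm}$, need not be symmetric about the equator.

\subsection{Edge-on and static shadows}\label{sec:static}

Suppose that the effective metrics are symmetric under $\theta\to\pi-\theta$. An equatorial ray coming from infinity, with impact parameter $\xi=-p_{\varphi}/p_{t}$, turns where $H=1/|\xi|$. By Eq.~\eqref{disp}, it is captured if and only if
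\begin{equation}
|\xi|<b_{j}^{\sigma}\equiv\Big[\max_{\ell}H_{j}^{\sigma}(\ell,\pi/2)\Big]^{-1}.
\end{equation}
The maximum is attained, because $H$ increases near the horizon and decreases near infinity. Evaluating Eq.~\eqref{order} at the maximum of $H_{+}^{\sigma}$, we get
\begin{equation}
b_{+}^{\sigma}>b_{-}^{\sigma}\geq b_{0}^{\sigma}.
\end{equation}
Seen edge-on, the $\mathcal{P}_{+}$ shadow extends beyond the $\mathcal{P}_{-}$ shadow on both sides, whatever the spin and the coupling.

For a static, spherically symmetric BH with $-g_{tt}=1/g_{rr}=f(r)$, we have $J=0$ and $U=s$. The shadow radii are
\begin{equation}\label{bstatic}
b_{j}=\min_{r>r_{h}}\frac{r}{w_{j}\sqrt{f}},\qquad w_{j}^{2}=\frac{1-\lambda_{j}s}{1+\lambda_{j}s},
\end{equation}
where $r_{h}$ is the horizon radius. Here Eq.~\eqref{range} alone gives $b_{+}\geq b_{-}\geq b_{0}$. The two shadows coincide if and only if $\lambda_{+}=\lambda_{-}$ at a radius that realizes $b_{-}$.

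We can also compare with the Reissner-Nordstr\"om (RN) BH of the same mass $M$ and charge $Q=(Q_{e}^{2}+Q_{m}^{2})^{1/2}$. The field equations give $B=Q_{m}/r^{2}$, $\partial L/\partial E=Q_{e}/r^{2}$, and
\begin{equation}
f=1-\frac{2M}{r}+\frac{2}{r}\int_{r}^{\infty}\left(\frac{Q_{e}E}{r'^{2}}-L\right)r'^{2}dr'.
\end{equation}
Assume that Eq.~\eqref{causal} holds on a convex domain containing the vacuum and the exterior fields. Then $L$ is convex, so $L\geq S$, and
\begin{equation}
\frac{Q_{e}E}{r^{2}}-L\leq\frac{Q_{e}E}{r^{2}}-\frac{E^{2}-B^{2}}{2}\leq\frac{Q^{2}}{2r^{4}}.
\end{equation}
Thus $f\leq f_{\rm RN}$ (cf.\ Ref.~\cite{RT2026}). For $Q\leq M$, the exterior is then contained in the RN exterior, and Eq.~\eqref{bstatic} yields
\begin{equation}\label{chain}
b_{+}\geq b_{-}\geq b_{0}\geq b_{\rm RN}\geq4M.
\end{equation}

\section{The two shadows at arbitrary spin and inclination}\label{sec:sh}

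We now determine the gap along the whole shadow edge. Consider theories depending smoothly on a coupling $\mu\geq0$,
\begin{equation}\label{Lmu}
L=S+\frac{\mu}{2}\left(C_{11}S^{2}+2C_{12}SP+C_{22}P^{2}\right)+\mathcal{O}(\mu^{2}).
\end{equation}
We assume that the symmetric matrix $C$ has distinct eigenvalues $c_{+}>c_{-}$. Equation~\eqref{Lambda} then gives $\lambda_{\pm}=\mu c_{\pm}+\mathcal{O}(\mu^{2})$. Causality is not needed in this section.

We consider any family of stationary and axisymmetric metrics and fields that depends smoothly on $\mu$ and reduces at $\mu=0$ to a dyonic KN BH, with $a\geq0$, $Q>0$, and
\begin{equation}
\kappa^{2}\equiv M^{2}-a^{2}-Q^{2}>0.
\end{equation}
Smoothness is required in ingoing KN coordinates on $r_{\rm in}\leq r\leq r_{\infty}$. Here $r_{\rm in}$ lies just inside the KN horizon $r_{h}=M+\kappa$, and $r_{\infty}$ is the radius of the celestial sphere that emits the light.

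The observer is at $(r_{o},\theta_{o})$, with $r_{o}<r_{\infty}$ large and fixed. As usual, we relabel $(t,\varphi)\to(-t,-\varphi)$ and treat the rays traced back from the observer as ingoing rays. A ray is \textit{captured} if it reaches $r_{\rm in}$ first, and \textit{escapes} if it reaches $r_{\infty}$ first. For small $\mu$, $dr$ is timelike at $r_{\rm in}$ in both effective metrics, so captured rays cannot return. The shadow is the set of captured rays.

\subsection{The Kerr-Newman shadow}

We set $p_{t}=-1$ and $p_{\varphi}=\xi$. In Boyer-Lindquist coordinates, the KN rays are generated by~\cite{C1968}
\begin{equation}\label{h0}
\mathcal{H}_{0}=\frac{\Sigma}{2}g^{\mu\nu}p_{\mu}p_{\nu}=\frac{1}{2}\left(\Delta p_{r}^{2}-\frac{\Pi^{2}}{\Delta}+K\right),
\end{equation}
where
\begin{align}
\Sigma&=r^{2}+a^{2}\cos^{2}\theta,\qquad \Delta=(r-M)^{2}-\kappa^{2},\\
\Pi&=r^{2}+a^{2}-a\xi,\\
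K&=p_{\theta}^{2}+\left(\frac{\xi}{\sin\theta}-a\sin\theta\right)^{2}.
\end{align}
The Carter constant $K$ is a smooth function on the cotangent bundle of the sphere, so rays through the axis need no special treatment. An overdot will denote the derivative with respect to the flow parameter $\eta$.

The radial potential satisfies
\begin{equation}
\partial_{r}\frac{\Pi}{\sqrt{\Delta}}=\frac{r-M}{\Delta^{3/2}}\left[\Gamma(r)+a\xi\right],
\end{equation}
with $\Gamma=2r\Delta/(r-M)-r^{2}-a^{2}$. Outside the horizon,
\begin{equation}
\Gamma'=2(r-M)+\frac{2M\kappa^{2}}{(r-M)^{2}}>0,
\end{equation}
and $\Gamma(r_{h})+a\xi=-\Pi(r_{h})$. Hence, if $\Pi(r_{h})>0$, the function $\Pi^{2}/\Delta$ has a single critical point $r_{c}(\xi)>r_{h}$. It is a nondegenerate minimum, with value
\begin{equation}\label{Kc}
K_{c}(\xi)=\frac{4r_{c}^{2}\Delta_{c}}{(r_{c}-M)^{2}},\qquad \Delta_{c}\equiv\Delta(r_{c}).
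\end{equation}
If $\Pi(r_{h})\leq0$, then $K>0$ and the ray meets a simple turning point. In that case we set $K_{c}=0$. On the observer's sky, $\xi=\mathcal{O}(r_{o})$, so $r_{c}=\mathcal{O}(\sqrt{r_{o}})<r_{o}$. The KN shadow is thus the region
\begin{equation}
D\equiv K-K_{c}(\xi)<0.
\end{equation}
Rays with $D>0$ escape, and the \textit{critical rays}, with $D=0$, approach $r=r_{c}$.

We label the rays by $x=-\xi/\sin\theta_{o}$ and $y=p_{\theta}$, evaluated at the observer. For large $r_{o}$, these are Bardeen's celestial coordinates~\cite{B1973}. For an observer on the axis, they are the Cartesian components of the angular part of $p_{\mu}$. We introduce polar coordinates by
\begin{equation}
x+a\sin\theta_{o}=\varrho\cos\psi,\qquad y=\varrho\sin\psi,
\end{equation}
so that $K=\varrho^{2}$ and
\begin{equation}\label{Pi}
\Pi=r^{2}+a^{2}\cos^{2}\theta_{o}+a\varrho\sin\theta_{o}\cos\psi.
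\end{equation}
On the edge, $\Pi(r_{c})=\varrho\sqrt{\Delta_{c}}$ and $dK_{c}/d\xi=-2a\Pi(r_{c})/\Delta_{c}$. Therefore,
\begin{equation}\label{dD}
\partial_{\varrho}D=\frac{2\left(r_{c}^{2}+a^{2}\cos^{2}\theta_{o}\right)}{\sqrt{\Delta_{c}}}>0.
\end{equation}
We have $D<0$ at $\varrho=0$. We also have $D>0$ for large $\varrho$, as follows from $K_{c}\leq\Pi^{2}/\Delta$ at any fixed radius with $\sqrt{\Delta}>a$. The KN edge is consequently a smooth closed curve $\varrho=\varrho_{0}(\psi)$. Along it, we regard $r_{c}$ as a function of $\psi$.

\subsection{Displacement of the edges}

In the Carter frame, the KN electric and magnetic fields are radial, with $E^{2}+B^{2}=Q^{2}/\Sigma^{2}$. The squared transverse momentum in this frame is $K/\Sigma$. Hence
\begin{equation}
\Sigma\,\tau(p,p)=\frac{Q^{2}}{\Sigma^{2}}\,(K-\mathcal{H}_{0}).
\end{equation}
By Eq.~\eqref{gbar}, the photon Hamiltonians $\frac{1}{2}\Sigma\,\bar{g}_{\pm}(p,p)$ are
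\begin{equation}\label{hpm}
\mathcal{H}_{\pm}=\mathcal{H}_{0}+\mu\mathcal{H}_{1}-\frac{\mu c_{\pm}Q^{2}}{2\Sigma^{2}}(K-\mathcal{H}_{0})+\mathcal{O}(\mu^{2}).
\end{equation}
The term $\mathcal{H}_{1}$ comes from the first-order correction to the spacetime metric. It is unknown, but it is the same for both polarizations. For $a\neq0$, the term $K/\Sigma^{2}$ couples $r$ and $\theta$, and $K$ is not conserved.

Instead of $K$, we follow the quantity
\begin{equation}
I=\Delta p_{r}^{2}-\frac{\Pi^{2}}{\Delta}+K_{c}(\xi)=2\mathcal{H}_{0}-D.
\end{equation}
It commutes with $K$ and $\mathcal{H}_{0}$, and it factorizes as
\begin{equation}\label{z}
I=z_{\rm u}z_{\rm s},\qquad z_{\rm u}=\sqrt{\Delta}\,p_{r}+q,\qquad z_{\rm s}=\sqrt{\Delta}\,p_{r}-q.
\end{equation}
Here $q=\mathrm{sgn}(r-r_{c})(\Pi^{2}/\Delta-K_{c})^{1/2}$ is a smooth function of $r$ and $\xi$, with $\partial_{r}q>0$. Setting $\nu=\sqrt{\Delta}\,\partial_{r}q>0$, we have $\{z_{\rm u},z_{\rm s}\}=2\nu$. The KN flow is then
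\begin{equation}\label{hyp}
\dot{z}_{\rm u}=\nu z_{\rm u},\qquad \dot{z}_{\rm s}=-\nu z_{\rm s}.
\end{equation}
On an ingoing critical ray, $z_{\rm u}=0$, while $z_{\rm s}$ is negative and decays exponentially.

Consider now a perturbed ray whose initial data tend to those of a critical ray as $\mu\to0$. At the observer, $\mathcal{H}_{\pm}=0$ gives
\begin{equation}\label{I0}
I(0)=-D-2\mu\mathcal{H}_{1}+\frac{\mu c_{\pm}Q^{2}K}{\Sigma_{o}^{2}}+\mathcal{O}(\mu^{2}),
\end{equation}
where $\Sigma_{o}=\Sigma(r_{o},\theta_{o})$. Since $I$ depends only on $r$, $p_{r}$, and $\xi$, we find $\{I,\Sigma^{-2}\}=8r\Delta p_{r}/\Sigma^{3}$. Along the ray, $\mathcal{H}_{0}=\mathcal{O}(\mu)$ and $\Delta p_{r}=\dot{r}+\mathcal{O}(\mu)$, so
\begin{equation}\label{Idot}
\dot{I}=\mu\{I,\mathcal{H}_{1}\}-\mu c_{\pm}Q^{2}K\,\frac{4r\dot{r}}{\Sigma^{3}}+\mathcal{O}(\mu^{2}).
\end{equation}
On a fixed interval $0\leq\eta\leq T$, the perturbed ray converges uniformly to the critical one. Integrating Eq.~\eqref{Idot}, we obtain
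\begin{equation}\label{IT}
I(T)=-D+\mu\,m_{\pm}(T)+o(\mu).
\end{equation}
Here $D$ is evaluated at the observer, and $m_{\pm}(T)$ collects the first-order terms of Eqs.~\eqref{I0} and~\eqref{Idot}, evaluated on the critical ray.

On that ray, $\{I,\mathcal{H}_{1}\}=z_{\rm s}\{z_{\rm u},\mathcal{H}_{1}\}$ and $\dot{r}$ decay exponentially, uniformly in $\psi$. Thus $m_{\pm}(T)$ converges, as $T\to\infty$, to a continuous function of $\psi$,
\begin{equation}\label{m}
m_{\pm}=-2\mathcal{H}_{1}\big|_{\eta=0}+\int_{0}^{\infty}\{I,\mathcal{H}_{1}\}\,d\eta+c_{\pm}Q^{2}K_{c}\,\mathcal{I},
\end{equation}
with
\begin{equation}\label{calI}
\mathcal{I}(\psi)=\frac{1}{\Sigma_{o}^{2}}+\int_{r_{c}}^{r_{o}}\frac{4r\,dr}{\left[r^{2}+a^{2}\cos^{2}\theta(r)\right]^{3}}.
\end{equation}
The function $\theta(r)$ describes the KN critical ray that leaves the observer at the angle $\psi$. It obeys
\begin{equation}
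\left(\frac{d\theta}{dr}\right)^{2}=\frac{K_{c}-(\xi/\sin\theta-a\sin\theta)^{2}}{\Pi^{2}-\Delta K_{c}}.
\end{equation}

In the Appendix, we prove that the sign of $I(T)$, for large $T$, decides the fate of the ray. The edge is therefore located at $D=\mu m_{\pm}+o(\mu)$. Dividing by Eq.~\eqref{dD} and using Eq.~\eqref{Kc}, we arrive at the following result.

\medskip
\noindent\textbf{Theorem 2.} \textit{There is a continuous function $\varrho_{1}(\psi)$, common to both polarizations, such that the shadow edges lie within $o(\mu)$ of the curves}
\begin{equation}\label{edges}
\varrho_{\pm}(\psi)=\varrho_{0}(\psi)+\mu\left[\varrho_{1}(\psi)+c_{\pm}Q^{2}W(\psi)\right],
\end{equation}
\textit{where}
\begin{equation}\label{W}
W(\psi)=\frac{2r_{c}^{2}\,\Delta_{c}^{3/2}\,\mathcal{I}(\psi)}{(r_{c}-M)^{2}\left(r_{c}^{2}+a^{2}\cos^{2}\theta_{o}\right)}.
\end{equation}
\textit{Precisely, for every $\delta>0$ and all sufficiently small $\mu>0$, the $\mathcal{P}_{\pm}$ rays with $\varrho\leq\varrho_{\pm}-\delta\mu$ are captured, and those with $\varrho\geq\varrho_{\pm}+\delta\mu$ escape.}
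\medskip

\subsection{The gap and its optimal bound}

The backreaction enters Eq.~\eqref{edges} only through $\varrho_{1}$. It cancels in the gap,
\begin{equation}\label{gap}
\varrho_{+}-\varrho_{-}=\mu\,(c_{+}-c_{-})\,Q^{2}\,W(\psi).
\end{equation}
The same is true of $\mathcal{O}(\mu)$ changes of the coordinates or of the BH parameters. The theory enters only through
\begin{equation}
c_{+}-c_{-}=\sqrt{(C_{11}-C_{22})^{2}+4C_{12}^{2}},
\end{equation}
and the charges only through $Q$. The angular profile $W$ is thus the same for every NED of the form~\eqref{Lmu} and every ratio $Q_{e}/Q_{m}$, even if the theory has no electric-magnetic duality.

Using $r^{2}\leq\Sigma\leq r^{2}+a^{2}$ in Eq.~\eqref{calI}, we find
\begin{equation}
\frac{1}{(r_{c}^{2}+a^{2})^{2}}\leq\mathcal{I}\leq\frac{1}{r_{c}^{4}},
\end{equation}
independently of $r_{o}$. Consequently,
\begin{equation}\label{Wbounds}
\frac{2r_{c}^{2}\Delta_{c}^{3/2}}{(r_{c}-M)^{2}(r_{c}^{2}+a^{2})^{3}}\leq W\leq\frac{2\Delta_{c}^{3/2}}{(r_{c}-M)^{2}r_{c}^{4}}.
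\end{equation}
The lower bound is positive for all $\psi$, so the two edges do not cross. The upper bound is an equality when $a=0$. It is also an equality at the two equatorial points of an edge-on shadow, where $\theta(r)\equiv\pi/2$. Moreover, $\Delta_{c}<(r_{c}-M)^{2}$ gives
\begin{equation}\label{Wmax}
W<\frac{2(r_{c}-M)}{r_{c}^{4}}\leq\frac{27}{128M^{3}},
\end{equation}
where the maximum of the middle expression is at $r_{c}=4M/3$.

This constant cannot be lowered. Take $\theta_{o}=\pi/2$ and $\psi=\pi$, the prograde point of the edge. Equations~\eqref{Kc} and~\eqref{Pi} show that $r_{c}$ is the unique root outside the horizon of
\begin{equation}
2\Delta+2a\sqrt{\Delta}=r(r-M).
\end{equation}
For $\kappa=0$ and $a<M/2$, this equation has the simple root $r=2(M-a)>M$, which persists for small $\kappa$. Choosing $a=M/3$ and letting $\kappa\to0$, we get $r_{c}\to4M/3$ and $\Delta_{c}\to(r_{c}-M)^{2}$. Hence $W\to27/(128M^{3})$. For $a=0$, on the other hand, $r_{c}>2M$, and the supremum of $W$ is $1/(8M^{3})$, approached as $Q\to M$. We summarize these findings as follows.

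\medskip
\noindent\textbf{Theorem 3.} \textit{For every subextremal spin and every inclination, and for small enough $\mu>0$, the closure of the $\mathcal{P}_{-}$ shadow lies in the interior of the $\mathcal{P}_{+}$ shadow. The leading-order gap satisfies}
\begin{equation}\label{thm3}
0<\varrho_{+}-\varrho_{-}<\frac{27}{128}\,\frac{\mu(c_{+}-c_{-})Q^{2}}{M^{3}}.
\end{equation}
\textit{The constant $27/128$ is optimal. Among static BHs, the optimal constant is $1/8$.}
\medskip

The bound is approached at the moderate spin $a=M/3$, and not at the highest spins. In fact, Eq.~\eqref{Wmax} shows that $W\to0$ wherever $r_{c}\to M$. The leading-order gap therefore closes on any part of the edge produced by orbits that approach an extremal horizon. In these statements, the limit $\mu\to0$ is taken before $\kappa\to0$.

\section{Sample model: EH electrodynamics}\label{sec:eh}

The model of Ref.~\cite{dP2026} is $\mathcal{L}=F-\mu(F^{2}+7G^{2}/4)$, that is,
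\begin{equation}
L=S+\mu\left(4S^{2}+7P^{2}\right).
\end{equation}
For the static magnetic BH, set $\chi=\mu Q^{2}/r^{4}$. The matrix $\Lambda$ is diagonal, with entries $14\mu/(1+3\chi)$ and $8\mu/(1-8\chi)$. The conditions~\eqref{causal} hold for $\chi<1/12$, and the first entry is the larger one for $\chi<3/68$. In the latter range,
\begin{equation}
w_{+}^{2}=\frac{1-4\chi}{1+10\chi},\qquad w_{-}^{2}=\frac{1-12\chi}{1-4\chi},
\end{equation}
in agreement with the effective metrics of Ref.~\cite{dP2026}.

Section~\ref{sec:static} then gives $b_{+}>b_{-}>b_{0}$, to all orders in $\mu$, whenever $\chi(r_{h})<3/68$. This proves the ordering found numerically in Ref.~\cite{dP2026} throughout that range. The range includes their main example, $Q=M$ and $\mu=0.05M^{2}$, for which $r_{h}>1.1M$.

For rotating BHs, $c_{+}=14$ and $c_{-}=8$, so
\begin{equation}
\varrho_{+}-\varrho_{-}=6\mu Q^{2}W(\psi)<\frac{81}{64}\,\frac{\mu Q^{2}}{M^{3}}.
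\end{equation}
In the static limit, the gap is $3\mu Q^{2}b_{\rm RN}/r_{c}^{4}$, which tends to $3\mu/(4M)$ as $Q\to M$. For $\mu=0.05M^{2}$, this is about $0.9\%$ of the shadow radius, consistent with the splitting of roughly $1\%$ reported in Ref.~\cite{dP2026}.

For $Q\ll M$, the equatorial Kerr LRs satisfy $\Delta_{c}=r_{c}(r_{c}-M)^{2}/(4M)$. The gaps on the two sides of an edge-on shadow then take the closed form
\begin{equation}
\varrho_{+}-\varrho_{-}\simeq\frac{3\mu Q^{2}(r_{c}-M)}{2M^{3/2}r_{c}^{5/2}},
\end{equation}
where $r_{c}$ is the prograde or retrograde LR radius.

Finally, Ref.~\cite{dP2026} quotes $\mu\approx0.074\,(10^{4}M_{\odot})^{2}$ for quantum electrodynamics, and $M=4.297\times10^{6}M_{\odot}$ for Sagittarius A$^{\star}$. These values give $\mu/M^{2}\approx4\times10^{-7}$. The leading-order EH gap is then at most about $5\times10^{-7}M$, for any spin, inclination, and subextremal charge.

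\section{Final Remarks}\label{sec:fr}

We have shown that the two shadows found in Ref.~\cite{dP2026} require neither spherical symmetry nor a particular Lagrangian. A nonextremal BH with a causal and birefringent exterior has at least four LRs, and for each sense of rotation the slower polarization has the smaller mountain-pass angular velocity. At leading order in the coupling, the two shadows of a KN BH are strictly nested. Their gap is given by Eqs.~\eqref{W} and~\eqref{gap}, and it obeys the optimal bound~\eqref{thm3}.

The gap is a cleaner signature of NED than the size of either shadow. The position of each edge depends on the correction to the metric, which is not known in closed form. The gap depends only on the KN parameters, the inclination, and the single combination $\mu(c_{+}-c_{-})$.

Our results have some limitations. We have not constructed rotating solutions: Theorem 1 applies to any solution with the stated regularity, and Theorems 2 and 3 to any smooth deformation of KN. Theorem 1 gives a lower bound on the number of LRs, and additional ones do occur in NED~\cite{CG2026}. The remainder in Theorem 2 is not claimed to be uniform near extremality. At finite coupling, we proved nesting for static BHs and along the equatorial line of reflection-symmetric edge-on shadows. Whether the complete shadows of a rotating BH remain nested at finite coupling is an open question.

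\appendix*

\section{Capture and escape near the edge}

In this Appendix, we complete the proof of Theorem 2. We fix a polarization and write $m$ for $m_{\pm}$. The curves~\eqref{edges} are $\varrho_{0}+\mu m/\partial_{\varrho}D$.

Suppose that the theorem fails for some $\delta>0$. Then there are couplings $\mu_{n}\to0$ and rays that violate it. Since the observer is outside the ergoregion, their initial covectors are bounded. Passing to a subsequence, they converge to the initial covector of a KN ray.

If this limit ray is not critical, it crosses $r_{\rm in}$ or $r_{\infty}$ transversally at finite $\eta$, according to the sign of $D$. By continuous dependence on the data and on $\mu$, the perturbed rays do the same for large $n$, which is a contradiction. Hence the limit ray is critical. Let $\xi_{*}$ and $m$ denote the values of $\xi$ and $m(\psi)$ on it. By Eq.~\eqref{dD} and the continuity of $m(\psi)$, there are a constant $\delta'>0$ and a subsequence whose initial data satisfy one of the following:
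\begin{align}
\label{case1}D_{n}&\leq\mu_{n}(m-\delta'),\ \text{and the ray is not captured},\\
\label{case2}D_{n}&\geq\mu_{n}(m+\delta'),\ \text{and the ray does not escape}.
\end{align}
We exclude both possibilities in three steps.

\textit{Step 1: motion near the critical radius.} Fix a small $\epsilon>0$. Let $\mathcal{U}$ be the set of null covectors with $p_{t}=-1$, $|z_{\rm u}|\leq\epsilon$, $|z_{\rm s}|\leq\epsilon$, and $|\xi-\xi_{*}|\leq\epsilon$. The null condition bounds $K$, so $\mathcal{U}$ lies in a fixed compact set for all small $\mu$. By Eqs.~\eqref{hpm} and~\eqref{hyp}, there are positive constants $\nu_{0}$ and $C_{0}$ such that, on $\mathcal{U}$, $\nu\geq\nu_{0}$ and
\begin{equation}
|\dot{z}_{\rm u}-\nu z_{\rm u}|\leq C_{0}\mu,\qquad |\dot{z}_{\rm s}+\nu z_{\rm s}|\leq C_{0}\mu.
\end{equation}
The quantity $\xi$ is conserved, and for small $\mu$ a ray cannot leave $\mathcal{U}$ through $|z_{\rm s}|=\epsilon$. If at some moment
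\begin{equation}\label{cone}
|z_{\rm u}|>2C_{0}\mu/\nu_{0},
\end{equation}
then $z_{\rm u}$ keeps its sign and $|z_{\rm u}|$ grows at a rate of at least $\nu_{0}|z_{\rm u}|/2$. The ray thus leaves $\mathcal{U}$ through $z_{\rm u}=\pm\epsilon$, with that sign.

\textit{Step 2: the sign of $z_{\rm u}$.} Choose $T$, independent of $n$, so large that on the critical ray
\begin{equation}
|m(T)-m|\leq\frac{\delta'}{4},\qquad |z_{\rm s}(T)|<\min\left(\frac{\epsilon}{2},\frac{\delta'\nu_{0}}{8C_{0}}\right).
\end{equation}
For large $n$, the perturbed ray is in $\mathcal{U}$ at $\eta=T$ and has not yet reached $r_{\rm in}$ or $r_{\infty}$. At that moment, $z_{\rm s}<0$ and $|z_{\rm s}|<\delta'\nu_{0}/(4C_{0})$.

Equation~\eqref{IT} gives $I(T)\geq\mu_{n}\delta'/2$ in the case~\eqref{case1}, and $I(T)\leq-\mu_{n}\delta'/2$ in the case~\eqref{case2}. Since $z_{\rm u}=I/z_{\rm s}$, the condition~\eqref{cone} holds in both cases. The ray leaves $\mathcal{U}$ with $z_{\rm u}=-\epsilon$ in the first case and with $z_{\rm u}=\epsilon$ in the second.

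\textit{Step 3: the fate after the exit.} A subsequence of the exit points converges to a KN null covector with $z_{\rm u}=\pm\epsilon$ and $|z_{\rm s}|\leq\epsilon$. By Eq.~\eqref{z},
\begin{equation}
\sqrt{\Delta}\,p_{r}=\frac{z_{\rm u}+z_{\rm s}}{2},\qquad q=\frac{z_{\rm u}-z_{\rm s}}{2}.
\end{equation}
Each of these has the sign of $z_{\rm u}$ or vanishes, and they do not both vanish. The limiting KN ray therefore moves away from $r_{c}$, in the direction in which $\Pi^{2}/\Delta$ increases, and meets no further turning point.

If $z_{\rm u}=\epsilon$, it crosses $r_{\infty}$. If $z_{\rm u}=-\epsilon$, it crosses the horizon regularly in ingoing coordinates, because $\Pi(r_{h})>0$. It then reaches $r_{\rm in}$, since $\dot{r}^{2}=\Pi^{2}-\Delta K>0$ inside. Both crossings are transversal and occur after a finite parameter interval, so the perturbed rays share this fate for large $n$. They are captured in the case~\eqref{case1} and escape in the case~\eqref{case2}. This contradiction proves Theorem 2.

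\end{document}
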